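\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tv}{\widetilde v}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

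\title{A Short Proof of Asymptotic Optimality for Importance Sampling
of Brownian Motion among Poissonian Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Dupuis and Liu recently introduced a sequential importance sampler
for the probability that Brownian motion survives for a long time among
Poissonian obstacles, and proved that it is unbiased and asymptotically
optimal. We give a short proof of their theorem, for the same estimator, in
every dimension $d\ge2$ and for every obstacle radius. The exponent in the
sampler's guide is a maximum of affine functions of the explored volume. This
reduces the second moment to the Laplace transform of the volume visited in
one block of time, which we bound directly from the Poincar\'e and
Faber--Krahn inequalities. No large-deviation theorem is used, and the
Donsker--Varadhan asymptotics come out as a consequence. We also give a
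simpler exact implementation, whose expected work is finite at every horizon
and subexponential in the horizon.
\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications.}
Primary 65C05, 60F10; secondary 60J65, 60K37.

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns Monte Carlo estimation of the survival probability of a
Brownian particle among random traps. The particle moves in $\R^d$, $d\ge2$,
and the traps are closed balls of radius $a>0$ around the points of an
independent Poisson process of intensity one. The particle survives exactly
when no Poisson point falls in the $a$-neighborhood of its path, the Wiener
sausage. By Brownian scaling, the probability of surviving until time
$T^{1+2/d}$ is
\[
  \alpha_T=\E_0\,e^{-T|W_T|},\qquad
  W_T=\{z\in\R^d:\dist(z,B[0,T])\le\eps\},\qquad \eps=aT^{-1/d},
\]
where $B$ is a standard Brownian motion started at the origin.

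Donsker and Varadhan \cite{DV} proved that $\alpha_T=e^{-JT+o(T)}$ for an
explicit $J>0$. Bolthausen \cite{Bolthausen} and Sznitman \cite{SzShrink}
extended this to faster shrinking radii. The resulting sharp lower-tail
theorem for the sausage volume is recorded in \cite[(1.4)--(1.5)]{BBH}, and
the monograph \cite{SzBook} develops the spectral approach to the problem.

For simulation one wants an unbiased estimator whose second moment is
$\alpha_T^2e^{o(T)}$. Such an estimator is called asymptotically optimal.
Knowing how a rare event typically occurs is in general not enough to produce
one \cite{GW}; a standard remedy is to steer the simulation with an
approximate subsolution of the dynamic programming equation \cite{DW}.
Blanchet, Dupuis and Liu \cite{BDL} constructed an estimator of $\alpha_T$ in
this spirit. They cut $[0,T]$ into blocks, draw many candidate paths in each
block, and select one with the help of a guide that depends mainly on the
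remaining time and the explored volume. A proper weight in the sense of
\cite{LC} corrects for the selection. Their main theorem
\cite[Theorem~6.5]{BDL} states that this estimator is asymptotically optimal.

Their proof, the only one we know of, starts from the sharp lower-tail
theorem. It transfers that theorem to a grid and makes it uniform by a
diagonal argument with six auxiliary sequences. It then splits the mean
candidate score into four volume sectors, and inserts the result into an
operator representation of the second moment.

Our contribution is a proof that needs none of these steps and does not use
the lower-tail theorem. It rests on two observations.
\begin{itemize}
\item The exponent in the guide is convex in the explored volume. Replacing
it by a tangent line gives one pathwise bound on the score of a candidate,
valid at all times and volumes (Lemma~\ref{lem:score}). What remains to be
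estimated is the Laplace transform of the volume visited in one block.
\item The blocks of \cite{BDL} are much longer than $T^{d/(d+2)}$. In this
range the Laplace transform can be bounded by hand, with the sharp constant
(Proposition~\ref{prop:block}). It is a survival probability among obstacles
so dense that, by the ordinary Poincar\'e inequality, any small box
containing an obstacle can be treated as solid.
\end{itemize}

The second argument has well-known relatives. Folding the path onto a torus
is from \cite{DV}. Replacing obstacles by larger sets, so that few
configurations remain, is the idea of Sznitman's enlargement of obstacles
\cite{SzBook}, of which our argument is an elementary case. Eigenvalue bounds
on a box containing one obstacle go back to Rauch and Taylor \cite{RT} and
were applied to survival problems by Fukushima \cite{Fukushima}. Ding,
Fukushima, Sun and Xu \cite{DFSX} also combine nearly empty boxes with the
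Faber--Krahn inequality on level sets. We claim no novelty for the estimate
itself, which lies in the range covered by \cite{Bolthausen,SzShrink}. The
sampler, the unbiasedness argument and the Lipschitz estimate for the edge of
the simulation window are taken from \cite{BDL}.

Section~\ref{sec:model} lists the classical inputs, and
Section~\ref{sec:sampler} recalls the sampler.
Sections~\ref{sec:exact}--\ref{sec:optimal} contain the complete proofs of
unbiasedness and asymptotic optimality, and Section~\ref{sec:discussion}
records two consequences. The appendix, which these proofs do not use, treats
the computational work.

\section{The target functional and the classical inputs}
\label{sec:model}

\subsection{Brownian model and rate constants}

Fix $d\ge2$ and $a>0$. The letter $C$ denotes finite constants that depend
only on $d$ and $a$. Limits are taken as $T\to\infty$, $f\ll g$ means
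$f/g\to0$, and dependence on $T$ is usually suppressed. We write $|S|$ for
the volume of a set $S$. Under $\Pp_x$, $B$ is a Brownian motion with
generator $\Delta/2$ started at $x$.

Let $\chi$ be the principal Dirichlet eigenvalue of $-\Delta/2$ on a ball of
volume one, and put
\[
  p=\frac d{d+2}\in[\tfrac12,1),\qquad
  v_\star=\Bigl(\frac{2\chi}d\Bigr)^p,\qquad
  J=\frac{d+2}2\,v_\star .
\]
Minimizing over $v$ shows that
\begin{equation}
  J\mu^{1-p}\le\mu v+\chi v^{-2/d}\qquad(\mu\ge0,\ v>0),
  \label{eq:young}
\end{equation}
with equality at $\mu=1$, $v=v_\star$. About $\alpha_T$ we need only the
standard lower bound.

\begin{proposition}[Lower bound for the target]
\label{prop:lower}
$\log\alpha_T\ge-JT-o(T)$.
\end{proposition}

\begin{proof}
Let $F$ be the event that $B$ stays until time $T$ in the centered ball of
volume $v_\star$. The principal eigenfunction $\varphi>0$ of this ball is
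largest at the center, so
\[
  \varphi(0)\,\Pp_0(F)\ge\E_0[\varphi(B_T);F]
  =\varphi(0)\exp\{-T\chi v_\star^{-2/d}\}.
\]
On $F$ we have $|W_T|\le v_\star+O(\eps)$, and
$v_\star+\chi v_\star^{-2/d}=J$.
\end{proof}

\subsection{Two functional inequalities}

The Faber--Krahn inequality \cite[Section~3.2]{Henrot} says that if $g$ is a
compactly supported Lipschitz function on $\R^d$ and $|\{g\ne0\}|\le v$, then
\begin{equation}
  \chi v^{-2/d}\int g^2\le\frac12\int\|\nabla g\|^2 .
  \label{eq:FK}
\end{equation}
The Poincar\'e inequality says that if $f$ is smooth and has mean $\bar f$ on
a cube $Q$ of side $r$, then
\begin{equation}
  \int_Q(f-\bar f)^2\le r^2\int_Q\|\nabla f\|^2 .
  \label{eq:poincare}
\end{equation}

\section{The sequential sampler}
\label{sec:sampler}

The definitions in this section are those of \cite[Section~3]{BDL}, in
lighter notation.

\subsection{Deterministic parameters and grid}

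Let $\tv>0$, $\tJ=\frac{d+2}2\tv$ and $\tchi=\frac d2\tv^{1+2/d}$ be any
numerical approximations of $v_\star,J,\chi$ such that
\begin{equation}
  |\tv-v_\star|+|\tJ-J|+|\tchi-\chi|\le(1\vee T)^{-4}.
  \label{eq:constants}
\end{equation}
Set
\[
  \delta=\frac\eps{8d},\qquad
  N=\bigl\lceil T^2(1\vee\log T)^3\delta^{-2}\bigr\rceil,\qquad
  h=\frac TN,\qquad
  L=1\vee\lfloor T^2/\delta\rfloor .
\]
The \emph{cells} are the cubes $\delta(m+[0,1)^d)$, $m\in\Z^d$. The
\emph{gaps} are the $N$ consecutive time intervals of length $h$. The
\emph{window} is $\cV=[-L\delta,L\delta)^d$, and $d_\cV(x)$ is the
$\ell^\infty$ distance from $x$ to the complement of $\cV$.

The gaps are grouped into $K$ \emph{blocks} $[t_k,t_{k+1}]$. With
$\mathfrak h=\log(T\delta^{-2})$ for $d=2$ and $\mathfrak h=\delta^{2-d}$ for
$d\ge3$, let
\[
  b=\sqrt{T\max\{\mathfrak h,\log N,1\}},\qquad
  K=N\wedge\lceil T/b\rceil,\qquad
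  t_k=h\lfloor kN/K\rfloor .
\]
Block $k$ has length $b_k=t_{k+1}-t_k$, and a fraction $q_k=1-t_k/T$ of the
horizon is left when it starts. Note that $b\asymp\sqrt{T\log T}$ for $d=2$,
that $b\asymp T^{1-1/d}$ for $d\ge3$, and that $|b_k-T/K|\le h$. Hence
\begin{equation}
  T^p\ll b\ll T,\qquad b_k\sim b\ \text{ uniformly in }k,\qquad
  K=o(T),\qquad \delta^2/h\ge T,\qquad \log N=O(\log T).
  \label{eq:schedule}
\end{equation}

\subsection{Guide and cloud sizes}

For $A\ge0$ put $\cJ(0,A)=0$ and, for $q>0$,
\[
  \cJ(q,A)=
  \begin{cases}
    \tJ q^p-A,&A\le\tv q^p,\\
    q\tchi A^{-2/d},&A>\tv q^p.
  \end{cases}
\]
Let $\gamma=(\tJ+2)/T$. For a point $x$ and a finite union of cells $D$, the
\emph{guide} is
\[
  H_k(x,D)=e^{-T\cJ(q_k,|D|)}+e^{-\gamma d_\cV(x)}\quad(k<K),
  \qquad H_K\equiv1 .
\]
The number of candidates in block $k$ is
\[
  M_k=\Bigl\lceil\bigl(2+4d\,e^{2\gamma^2\max_jb_j}\bigr)K^2e^{2\cL_k}\Bigr\rceil,
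  \qquad\text{where}\quad \cL_k=T\tJ\,(q_k^p-q_{k+1}^p).
\]

\subsection{Candidates, selection, and weight}

A \emph{candidate} for block $k$ from the state $(x,D)$ is a sample of
$Y=(B_h,B_{2h},\dots,B_{b_k})$ under $\Pp_x$. Let $D^Y$ be the union of $D$
and of those cells inside the window that contain a point of $Y$. The
\emph{score} of $Y$ is the positive number
\[
  u(Y)=e^{-T(|D^Y|-|D|)}H_{k+1}(B_{b_k},D^Y).
\]

\begin{algo}[Blanchet--Dupuis--Liu]
\label{alg}
Start with $x_0=0$, $D_0=\varnothing$ and $\beta_0=H_0(0,\varnothing)$.
\begin{enumerate}
\item For $k=0,\dots,K-1$, draw $M_k$ independent candidates from
$(x_k,D_k)$, and let $\bar u_k$ be the average of their scores. Select one of
them, $Y$, with probability proportional to its score. Let $x_{k+1}$ be its
last point, and set $D_{k+1}=D_k^Y$ and
$\beta_{k+1}=\beta_k\bar u_k/H_k(x_k,D_k)$.
\item Join the origin and the successive selected points by independent
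Brownian bridges of duration $h$. Let $W$ be the closed $\eps$-neighborhood
of the resulting path.
\item Return $Z_T=\beta_K$ if an independent Poisson process of intensity $T$
has no point in $W\setminus D_K$, and return $Z_T=0$ otherwise.
\end{enumerate}
\end{algo}

These steps define the law of $Z_T$; an expectation without subscript refers
to the algorithm. Steps 2 and 3 involve a continuous path, but they can be
carried out exactly.

\begin{proposition}[Expected total work]
\label{prop:work}
In the cost model of \cite{BDL}, Algorithm~\ref{alg} has an exact
implementation whose expected work is finite for every $T>0$ and is
$e^{o(T)}$ as $T\to\infty$.
\end{proposition}

The proof is in Appendix~\ref{app}. It uses simpler subroutines than
\cite{BDL} for computing $\tv$ and for steps 2 and 3, and we do not reanalyze
the cost of the original ones. The theorems below depend only on the law of
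$Z_T$ and hold for every $\tv$ satisfying \eqref{eq:constants}, so they cover
both implementations.

\section{Exactness at a finite horizon}
\label{sec:exact}

\begin{theorem}[Unbiasedness]
\label{thm:unbiased}
For all $d\ge2$, $a>0$ and $T>0$, $\E Z_T=\alpha_T$.
\end{theorem}

\begin{proof}
Let $\Xi_k$ be the sequence of selected points up to time $t_k$. Under
$\Pp_0$, let the same symbol denote $(B_0,B_h,\dots,B_{t_k})$. In both cases
$(x_k,D_k)$ is a function of $\Xi_k$. We claim that for measurable
$\varphi\ge0$,
\begin{equation}
  \E[\beta_k\varphi(\Xi_k)]
  =\E_0\bigl[e^{-T|D_k|}H_k(x_k,D_k)\varphi(\Xi_k)\bigr].
  \label{eq:proper}
\end{equation}
This is clear for $k=0$. Given the past and the candidates
$Y^1,\dots,Y^{M_k}$, the mean of $\bar u_k\varphi(\Xi_{k+1})$ is
$M_k^{-1}\sum_iu(Y^i)\varphi(\Xi_k,Y^i)$. Given the past alone, it is
therefore $\psi(\Xi_k):=\E_{x_k}[u(Y)\varphi(\Xi_k,Y)]$. Applying
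\eqref{eq:proper} to $\psi/H_k$ and using the Markov property of $B$ gives
\eqref{eq:proper} for $k+1$.

Now take $k=K$, and let $\varphi(\Xi_K)$ be the average of
$e^{-T|W\setminus D_K|}$ over the bridges. The left side of \eqref{eq:proper}
is then $\E Z_T$. Cells have diameter less than $\eps$, so $D_K\subset W$ and
the right side is $\E_0e^{-T|W_T|}$.
\end{proof}

\section{Second-moment reduction}
\label{sec:second}

\begin{definition}[Asymptotic optimality]
\label{def:opt}
An unbiased estimator $Z_T$ of $\alpha_T$ is \emph{asymptotically optimal} if
$\limsup_{T\to\infty}T^{-1}\log(\E Z_T^2/\alpha_T^2)\le0$.
\end{definition}

In this section we bound $\E Z_T^2$ by quantities that involve a single block
of ordinary Brownian motion.

\subsection{The dual form of the guide}

\begin{lemma}[Dual formula]
\label{lem:dual}
For $q,A\ge0$,
\begin{equation}
  \cJ(q,A)=\max\bigl\{q(\tJ\mu^{1-p}-\mu A):\ \mu\ge0,\ q\mu\le1\bigr\}.
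  \label{eq:dual}
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish if $q=0$. For $q>0$, the function being maximized is
concave, with derivative $q(\tv\mu^{-p}-A)$. If $A\le\tv q^p$, the maximum is
at $\mu=1/q$ and equals $\tJ q^p-A$. Otherwise it is at $\mu=(\tv/A)^{1/p}$
and equals $\frac d2q\mu A=q\tchi A^{-2/d}$.
\end{proof}

Let $U_k$ be the total volume of the cells, inside the window or not, that
contain one of $B_h,\dots,B_{b_k}$. For $0\le\mu\le1/q_k$ put
\[
  X_{k,\mu}=\exp\{b_k(\tJ\mu^{1-p}-\mu U_k)\},\qquad
  B_k^*=\max_{t\le b_k}\|B_t-B_0\|_\infty .
\]
Concavity of $q\mapsto q^p$ gives $\cL_k\ge p\,b_k\tJ q_k^{p-1}$. Since
$p\ge1/2$, it follows that
\begin{equation}
  X_{k,\mu}\le e^{\cL_k/p}\le M_k .
  \label{eq:sup}
\end{equation}

\begin{lemma}[Pathwise score bound]
\label{lem:score}
For each $k<K$ and each state $(x,D)$ there is $\mu\in[0,1/q_k]$ such that
every candidate satisfies
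\[
  u(Y)\le H_k(x,D)\bigl(X_{k,\mu}+2e^{\gamma B_k^*}\bigr).
\]
\end{lemma}

\begin{proof}
Write $q=q_k$, $q'=q_{k+1}$, $A=|D|$, $V=|D^Y|$ and $H=H_k(x,D)$. Let $\mu$
attain the maximum in \eqref{eq:dual} at $(q,A)$. In every block, including
the last,
\[
  u(Y)\le e^{-T[V-A+\cJ(q',V)]}+e^{-\gamma d_\cV(B_{b_k})}.
\]
The second term is at most $He^{\gamma B_k^*}$, because $d_\cV$ is
$1$-Lipschitz and $H\ge e^{-\gamma d_\cV(x)}$. If $Y$ has a point outside the
window, then $B_k^*\ge d_\cV(x)$, so the first term is at most
$1\le He^{\gamma B_k^*}$. Otherwise $V\ge U_k$. The same $\mu$ is admissible
in \eqref{eq:dual} at $(q',V)$, so
\begin{align*}
  V-A+\cJ(q',V)-\cJ(q,A)
  &\ge(1-q\mu)(V-A)+(q-q')(\mu V-\tJ\mu^{1-p})\\
  &\ge(q-q')(\mu U_k-\tJ\mu^{1-p}).
\end{align*}
As $T(q-q')=b_k$, the first term is then at most
$e^{-T\cJ(q,A)}X_{k,\mu}\le HX_{k,\mu}$.
\end{proof}

\subsection{From one block to the second moment}

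Define the deterministic numbers
\[
  \eta_k=\sup\bigl\{\log\E_xX_{k,\mu}:\ x\in\R^d,\ 0\le\mu\le1/q_k\bigr\}.
\]
The choice $\mu=0$ and \eqref{eq:sup} show that $0\le\eta_k\le\cL_k/p$.

\begin{proposition}[Product bound]
\label{prop:product}
For $T\ge1$,
$\ \E Z_T^2\le H_0(0,\varnothing)^2\,C^K\exp\{2\sum_{k<K}\eta_k\}$.
\end{proposition}

\begin{proof}
Condition on everything before block $k$, and take $X=X_{k,\mu}$ from
Lemma~\ref{lem:score}. By \eqref{eq:sup}, the average of $M_k$ independent
copies of $X$ has second moment at most
\[
  (\E_{x_k}X)^2+\frac{\E_{x_k}X^2}{M_k}
  \le(\E_{x_k}X)^2+\E_{x_k}X\le2e^{2\eta_k}.
\]
An average of copies of $e^{\gamma B_k^*}$ has second moment at most
$\E_0e^{2\gamma B_k^*}\le4d\,e^{2\gamma^2T}\le C$, by the reflection
principle. Hence the conditional mean of
$(\beta_{k+1}/\beta_k)^2=(\bar u_k/H_k(x_k,D_k))^2$ is at most
$Ce^{2\eta_k}$. Iterate over $k$ and use $0\le Z_T\le\beta_K$.
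\end{proof}

\section{Asymptotic optimality}
\label{sec:optimal}

It remains to bound the initial guide and to show that $\sum_k\eta_k=o(T)$.

\subsection{Initial guide}

\begin{lemma}[Initial guide]
\label{lem:initial}
For large $T$, $H_0(0,\varnothing)\le2e^{-\tJ T}$.
\end{lemma}

\begin{proof}
We have $\cJ(1,0)=\tJ$ and
$\gamma d_\cV(0)=\gamma L\delta\ge(\tJ+2)(T-\delta/T)$, which eventually
exceeds $\tJ T$.
\end{proof}

\subsection{The volume visited in one block}

We begin with a deterministic inequality. Let $r$ be an integer multiple of
$\delta$, and let $R>1$ be an integer multiple of $r$. The torus
$\Tor=\R^d/R\Z^d$ is tiled by the \emph{boxes} $r(m+[0,1)^d)$, and each box
is tiled by cells. Put
\[
  \kappa=4R^{2d}r^{d+2}(3/\delta)^d .
\]

\begin{lemma}[Faber--Krahn inequality with small obstacles]
\label{lem:torus}
Let $f$ be a smooth function on $\Tor$ with $\|f\|_2=1$ and energy
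$\cE=\frac12\|\nabla f\|_2^2$, and let $S$ be a union of boxes. Suppose that
every box outside $S$ contains a cube of side $\delta/3$ on which $f=0$. Then
for all $\mu\ge0$,
\[
  J\mu^{1-p}\le\mu|S|+\bigl[(1-1/R)^{-2}+\mu\kappa\bigr]\cE+\frac{d\pi^2}{2R^2}.
\]
\end{lemma}

\begin{proof}
On a box $Q$ outside $S$, the mean $\bar f$ satisfies
$(\delta/3)^d\bar f^2\le\int_Q(f-\bar f)^2$. By \eqref{eq:poincare},
\[
  \int_Qf^2=\int_Q(f-\bar f)^2+r^d\bar f^2
  \le2r^{d+2}(3/\delta)^d\int_Q\|\nabla f\|^2 .
\]
Summing over these boxes gives $\int_{\Tor\setminus S}f^2\le R^{-2d}\kappa\cE$.
Let $g=(|f|-R^{-d})_+$. By Chebyshev's inequality and the triangle inequality,
\[
  |\{g\ne0\}|\le v:=|S|+\kappa\cE,\qquad
  \|g\|_2\ge1-R^{-d/2}\ge1-1/R .
\]
In particular $v>0$. Also $\frac12\|\nabla g\|_2^2\le\cE$.

To pass from $\Tor$ to $\R^d$ we slide a cutoff, as in the IMS localization
formula \cite[Section~3.1]{CFKS}. Let $\psi(x)=\prod_i\sin(\pi x_i/R)$ on
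$[0,R]^d$ and $\psi=0$ elsewhere, so that
$\|\nabla\psi\|_2^2=d\pi^2R^{-2}\|\psi\|_2^2$. Apply \eqref{eq:FK} to
$x\mapsto g(x+y)\psi(x)$ and integrate over $y\in\Tor$. The cross term
vanishes because $\int_\Tor g\nabla g=0$. Dividing by
$\|g\|_2^2\|\psi\|_2^2$, we obtain
\[
  \chi v^{-2/d}\le\frac{\|\nabla g\|_2^2}{2\|g\|_2^2}+\frac{d\pi^2}{2R^2}
  \le(1-1/R)^{-2}\cE+\frac{d\pi^2}{2R^2}.
\]
Add $\mu v$ to both sides and use \eqref{eq:young}.
\end{proof}

\begin{proposition}[One-block Laplace bound]
\label{prop:block}
Fix $\bar\mu<\infty$. Uniformly in $k<K$, $x\in\R^d$ and $\mu\in[0,\bar\mu]$,
\[
  \log\E_xe^{-\mu b_kU_k}\le-b_kJ\mu^{1-p}+o(b_k).
\]
\end{proposition}

\begin{proof}
Write $s=b_k$. By \eqref{eq:schedule}, $\delta^d\asymp1/T\ll1/b\ll T^{-p}$.
We can therefore choose the multiple $r$ of $\delta$ so that
$1/b\ll r^d\ll T^{-p}$. Then $r^{-d}=o(b)$ and $r^{d+2}\delta^{-d}\to0$. Let
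$R\to\infty$ slowly enough that
\[
  (R/r)^d=o(b)\qquad\text{and}\qquad\kappa\to0 .
\]

\smallskip\noindent\textit{Step 1: obstacles.}
Mark the cells of $\Tor$ independently of each other and of $B$, each with
probability $1-e^{-\mu s\delta^d}$. Write $\mathbf E$ for the average over
the marks. In each marked cell place the concentric closed cube of side
$\delta/3$, and let $O$ be the union of these cubes. Project $B$ onto $\Tor$.
Projection can only merge cells, so given $B$, the probability that none of
$B_h,\dots,B_s$ lies in a marked cell is at least $e^{-\mu sU_k}$. When this
happens, either $B[0,s]$ avoids $O$, or $\|B_t-B_{jh}\|_\infty\ge\delta/3$
for some $1\le j\le N$ and $t\in[(j-1)h,jh]$. The latter event has
probability at most $2dNe^{-\delta^2/(18h)}$. Since $\delta^2/h\ge T$,
\begin{equation}
  \E_xe^{-\mu sU_k}\le\mathbf E\,\Pp_x(B[0,s]\cap O=\varnothing)+2dNe^{-T/18}.
  \label{eq:obstacles}
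\end{equation}

\smallskip\noindent\textit{Step 2: survival for fixed marks.}
Let $\lambda$ be the infimum of $\frac12\|\nabla f\|_2^2$ over smooth $f$
supported in $\Tor\setminus O$ with $\|f\|_2=1$. The semigroup of Brownian
motion killed on $O$ has norm $e^{-t\lambda}$ on $L^2$, and the density of
$B_1$ on $\Tor$ is at most $C$. The Markov property at time $1$ gives
\[
  \Pp_x(B[0,s]\cap O=\varnothing)\le CR^de^{-(s-1)\lambda}.
\]
Let $S$ be the union of the boxes with no marked cell. The bracket in
Lemma~\ref{lem:torus} is at least $1$ and tends to $1$. Dividing by it, we get
\[
  \lambda+\mu|S|\ge J\mu^{1-p}-o(1),
\]
uniformly in the marks and in $\mu\le\bar\mu$.

\smallskip\noindent\textit{Step 3: averaging.}
The boxes belong to $S$ independently, each with probability
$e^{-\mu sr^d}$. Hence
\[
  \mathbf E\,e^{\mu s|S|}=\bigl(2-e^{-\mu sr^d}\bigr)^{(R/r)^d}
  \le2^{(R/r)^d}=e^{o(s)}.
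\]
Together with Step 2 and $R^d=o(s)$, this bounds the first term on the right
of \eqref{eq:obstacles} by $\exp\{-sJ\mu^{1-p}+o(s)\}$. The second term is
eventually below $\exp\{-sJ\bar\mu^{1-p}\}$, because $s$ and $\log N$ are
$o(T)$.
\end{proof}

\subsection{Final assembly}

\begin{theorem}[Asymptotic optimality; {\cite[Theorem~6.5]{BDL}}]
\label{thm:main}
For all $d\ge2$ and $a>0$, the estimator $Z_T$ of Algorithm~\ref{alg} is
asymptotically optimal.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,1)$. Since $\tJ\to J$, Proposition~\ref{prop:block} with
$\bar\mu=1/\theta$ gives $\eta_k=o(b_k)$ uniformly over the blocks with
$q_k\ge\theta$. Over the remaining blocks the bounds $\eta_k\le\cL_k/p$
telescope. Thus
\[
  \sum_{k<K}\eta_k\le o(T)+T\tJ\theta^p/p .
\]
As $\theta$ is arbitrary, $\sum_k\eta_k=o(T)$.
Proposition~\ref{prop:product}, Lemma~\ref{lem:initial} and $K=o(T)$ now give
\begin{equation}
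  \log\E Z_T^2\le-2JT+o(T).
  \label{eq:final}
\end{equation}
By Proposition~\ref{prop:lower}, the right side is at most
$2\log\alpha_T+o(T)$. By Theorem~\ref{thm:unbiased}, $Z_T$ is unbiased.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Since $\alpha_T^2=(\E Z_T)^2\le\E Z_T^2$, the bound \eqref{eq:final} and
Proposition~\ref{prop:lower} give $\log\alpha_T=-JT+o(T)$. The theorem of
Donsker and Varadhan, which is an input in \cite{BDL}, is thus recovered
along the way.

The proof also leaves some freedom in the design of the sampler. The block
lengths enter only through \eqref{eq:schedule}, and the cloud sizes only
through \eqref{eq:sup}. Theorem~\ref{thm:main} therefore holds for any $b$
with $T^{d/(d+2)}\ll b\ll T$ and any $M_k\ge e^{(1+2/d)\cL_k}$. In particular
the factor $K^2$ in $M_k$ can be dropped, and for $d\ge3$ the exponent can be
lowered.

\appendix

\section{Exact implementation and expected work}
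\label{app}

We use the cost model of \cite[Appendix~A.4]{BDL}. Real arithmetic,
comparisons, square roots, exponentials, logarithms, memory accesses, and
uniform or standard normal draws have constant cost. The numbers $d,a,T,\pi$
are exact, and integer parts are found by counting. In this appendix the
constants $C$ are valid for all $T>0$.

\subsection{Deterministic constants}

Let $\omega_d$ be the volume of the unit ball, and let $j_1<j_2<\cdots$ be
the positive zeros of the Bessel function of the first kind of order $d/2-1$.
Then $\chi=\frac12j_1^2\omega_d^{2/d}$. The sums $\sigma_m=\sum_ij_i^{-2m}$
satisfy the recursion \cite{Kishore}
\[
  \sigma_1=\frac1{2d},\qquad
  \Bigl(m+\frac d2-1\Bigr)\sigma_m=\sum_{i=1}^{m-1}\sigma_i\sigma_{m-i}
  \quad(m\ge2).
\]
By the definition of $\sigma_m$, we have
$\sigma_m^{-1/m}\le j_1^2\le\sigma_m/\sigma_{m+1}$, and both bounds converge
geometrically. This is the Euler--Rayleigh method
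\cite[Section~15.51]{Watson}. The constants $v_\star,J,\chi$ are smooth
increasing functions of $j_1^2$, so each $m$ encloses them in three intervals.
Stop when the lengths add up to at most $(1\vee T)^{-4}$, and take the left
endpoints. This achieves \eqref{eq:constants} in at most
$C(1\vee\log T)^2\le CN$ operations.

\subsection{Brownian bridges with a known modulus of continuity}

Brownian paths with guaranteed error bounds are simulated in \cite{BPR}, and
by wavelets in \cite{BC,BDL}. We also use wavelets, but we bound all the
coefficients at once by drawing the most extreme one first. This device is
the exponential race that underlies Gumbel-max sampling \cite{MTM}.

\begin{lemma}[Gaussian variables bounded in advance]
\label{lem:race}
One can sample independent standard normal variables $G_1,G_2,\dots$ on
demand, at constant cost each, after an initial step of constant cost that
produces a standard exponential variable $\tau$ with
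\[
  G_i^2\le2\log\bigl(1+i(i+1)/\tau\bigr)\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Let $c_i=1/(i(i+1))$, so that $\sum_ic_i=1$. Take independent standard
exponentials $\tau,E_1',E_2',\dots$ and an independent uniform $\zeta$ on
$(0,1]$. Only $\tau$ and $\zeta$ are drawn initially. Put
\[
  E_i=c_i\tau+E_i'\,\mathbf 1\bigl\{\zeta\notin(\tfrac1{i+1},\tfrac1i]\bigr\}.
\]
Among independent exponential clocks of rates $c_i$, the first rings at a
standard exponential time, it is clock $i$ with probability $c_i$
independently of that time, and the others then start afresh. The variables
$E_i/c_i$ are built in exactly this way, so the $E_i$ are independent
standard exponentials. Let $\Theta_i$ be the first coordinate of an
independent uniform point on the unit circle, obtained by normalizing a
planar Gaussian vector. By the Box--Muller transform, the variables
$G_i=\Theta_i\sqrt{-2\log(1-e^{-E_i})}$ are independent standard normals. The
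bound follows from $-\log(1-e^{-y})\le\log(1+1/y)$ and $E_i\ge c_i\tau$.
\end{proof}

Consider one gap. Divide time by $h$ and space by $\sqrt h$, and translate,
so that the path is a bridge $w$ on $[0,1]$ from $0$ to a given point $\xi$.
The radius becomes $\beps=\eps/\sqrt h$. We have $\beps\ge1\wedge a$: use
$\delta^2/h\ge T$ if $T\ge1$, and $h\le1$, $\eps\ge a$ if $T\le1$. The
L\'evy--Ciesielski expansion is
\[
  w(t)=t\xi+\sum_{m\ge0}\sum_{0\le j<2^m}2^{-m/2-1}\psi_{m,j}(t)\,G_{m,j},
\]
where $\psi_{m,j}$ is the tent of height one on $[j2^{-m},(j+1)2^{-m}]$. For
the coordinates of $G_{m,j}$ we take the $G_i$ with
$d(2^m+j-1)<i\le d(2^m+j)$, using an independent copy of
Lemma~\ref{lem:race} in each gap. The value of $w$ at the midpoint of a
dyadic interval is then obtained from the two end values at constant cost.
Values are stored in a binary tree and reused.

For these indices $i(i+1)\le d^24^{m+1}$, so
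$\|G_{m,j}\|\le\Gamma\sqrt{m+1}$ with $\Gamma^2=2d\log(4+4d^2/\tau)$. If $u$
lies in a dyadic interval $[t,t+2^{-n}]$, level $m$ contributes at most
$2^{-(n+|m-n|)/2}\Gamma\sqrt{m+1}$ to $\|w(u)-w(t)\|$. Since
$\sqrt{m+1}\le(1+|m-n|)\sqrt{n+1}$ and $\sum_{i\ge0}(1+i)2^{-i/2}<12$,
\begin{equation}
  \|w(u)-w(t)\|\le r_n:=\Lambda\sqrt{n+1}\,2^{-n/2}\le\Lambda,
  \qquad\text{where}\quad\Lambda=\|\xi\|+24\Gamma .
  \label{eq:modulus}
\end{equation}
The number $\Lambda$ is known after the initial step. If $\xi$ is an
independent standard normal vector, then $w$ is a Brownian motion, and
$\Lambda$ has all exponential moments because
$\E e^{\Gamma^2/(4d)}=\E(4+4d^2/\tau)^{1/2}<\infty$.

\subsection{The membership test}

To decide whether $\dist(z,w[0,1])\le\beps$, start at level $0$ with the
single active interval $[0,1]$. At level $n$, answer yes if
$\|z-w(t)\|\le\beps$ for some active interval $[t,t+2^{-n}]$. Otherwise
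discard the active intervals with $\|z-w(t)\|>\beps+r_n$ and bisect the
others to form level $n+1$. Answer no when none is left. By
\eqref{eq:modulus}, any answer given is correct. Let $\nu(z)$ be the number
of bisections. Refining level by level, and bounding its cost by looking both
forward and backward in time, are ideas from \cite[Appendix~A]{BDL}.

\begin{lemma}[Cost of the test]
\label{lem:test}
If $\xi$ is an independent standard normal vector, then
$\E\int\nu(z)\dd z\le C\beps^d$.
\end{lemma}

\begin{proof}
For $r>0$ define a set, increasing in $r$, by
\[
  \Sigma_t(r)=\{z:\ \|z-w(t)\|\le\beps+r,\ \ \dist(z,w[0,1])>\beps-r\}.
\]
If $[t,t+2^{-n}]$ is bisected, then $z\in\Sigma_t(r_n)$. Indeed, the pieces
of path active at level $n$ are farther than $\beps-r_n$ from $z$, and those
discarded earlier are farther than $\beps$. Hence
\[
  \int\nu(z)\dd z\le\sum_{n\ge0}\ \sum_{0\le j<2^n}|\Sigma_{j2^{-n}}(r_n)| .
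\]
The levels with $n+1<\Lambda$ contribute at most
$C2^\Lambda(\beps+\Lambda)^d$, whose mean is at most $C\beps^d$. At the other
levels we may replace $r_n$ by the larger, deterministic number
$r=(n+1)^{3/2}2^{-n/2}\le C\beps$.

A Brownian motion started within $\beps+r$ of a point stays farther than
$\beps-r$ from it for a time $s\le1$ with probability at most $Cr/\sqrt s$.
This is trivial if $r\ge\beps/2$. Otherwise the distance to the point has
drift at most $c=(d-1)/\beps\le C$ while it exceeds $\beps-r$. Compare it
with a linear Brownian motion of drift $c$. With $\Phi$ the normal
distribution function, the probability is at most
\[
  \Phi\Bigl(\frac{cs+2r}{\sqrt s}\Bigr)
  -e^{-4cr}\Phi\Bigl(\frac{cs-2r}{\sqrt s}\Bigr)
  \le\frac{2r}{\sqrt s}+4cr\le\frac{Cr}{\sqrt s}.
\]

The set $\Sigma_t(r)-w(t)$ lies in a fixed shell of volume at most
$C\beps^{d-1}r$. Seen from $w(t)$, the past and the future of $w$ are
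independent Brownian motions. Therefore
$\E|\Sigma_t(r)|\le C\beps^{d-1}r^3/\sqrt{t(1-t)}$ for $0<t<1$. Using the
volume of the shell for $t=0$, we find that level $n$ contributes at most
$C\beps^{d-1}(r+2^nr^3)\le C\beps^d(n+1)^{9/2}2^{-n/2}$. This is summable.
\end{proof}

\subsection{Total work}

\begin{proof}[Proof of Proposition~\ref{prop:work}]
Let $M=\max_kM_k$. Step 1 of the algorithm generates at most $NM$ points.
Finding the cell of a point and comparing it with the recorded cells costs at
most $C(L+N)$. Step 1 and the deterministic parameters thus cost at most
$CN(L+N)M$.

For steps 2 and 3, compute the number $\Lambda_i$ of each gap $i$. Let $Q_i$
be the cube of half-side $\sqrt h(\beps+\Lambda_i)$ centered at the starting
point of that gap. These cubes cover $W$. In each $Q_i$ generate a Poisson
process of intensity $T$, obtaining the number of points by adding
exponentials, and delete the points that lie in an earlier cube. What remains
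is a Poisson process on $\bigcup_iQ_i$. Test each of its points outside $D_K$
against every gap.

Condition on step 1 and on all the bridge variables, which for the analysis
may be regarded as drawn in advance. The expected cost of this procedure is
then at most $C\sum_{i\le N}F_i$, where
\[
  F_i=N+Th^{d/2}\Bigl(N(\beps+\Lambda_i)^d+\int\nu_i(z)\dd z\Bigr).
\]
Here $F_i$ depends only on the rescaled increment $\xi$ of gap $i$ and on the
bridge variables of that gap. For a standard normal $\xi$ its mean is at most
$CN$, by Lemma~\ref{lem:test} and $Th^{d/2}\beps^d=a^d$. The selected $\xi$
is one of at most $M$ candidate increments, each standard normal and
independent of the bridge variables. Bounding $F_i$ by the sum over these
candidates gives $\E F_i\le CNM$.

The expected total work is therefore at most $CN(L+N)M<\infty$. In particular
the procedure halts almost surely, and we set $Z_T=0$ on the exceptional
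event. Finally, $N$ and $L$ grow polynomially in $T$, and
$\cL_k\le T\tJ(b_k/T)^p=o(T)$ uniformly in $k$, so $M=e^{o(T)}$.
\end{proof}

\end{document}
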